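# Filtered and approximate area law entanglement versus chirality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A state with finite-dimensional sites and a strict area law cannot be chiral. We extend this obstruction in two directions. First, the Hall conductance of a gapped ground state vanishes whenever the state is obtained from a strict area law state by invertible, not necessarily unitary, maps on single sites. In particular, no injective projected entangled pair state (PEPS) describes a gapped quantum Hall state, whatever its bond dimension or interactions. For symmetric PEPS that are not injective, we show that a Hall conductance forces long-range correlations on the virtual bonds. Second, when the strict area law holds only up to exponentially small terms, we prove $|c_-|\le 12\,\alpha\,\xi$. Here $c_-$ is the chiral central charge given by the modular commutator, $\alpha$ is the area law coefficient, and $\xi$ is the Markov length.

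## 1. Introduction

Gapped phases in two dimensions can carry a Hall conductance $\sigma_{xy}$ and a chiral central charge $c_-$. Both obstruct simple descriptions of the ground state. For example, commuting projector Hamiltonians on finite-dimensional sites have $\sigma_{xy}=0$ [2, 3].

Li, Lin, McGreevy and Shi [1] found an obstruction that refers to the wavefunction alone. They showed that the entropic condition **A1**, a local form of the strict area law, makes the single-wavefunction formulas for $c_-$ and $\sigma_{xy}$ vanish. Together with a companion axiom **A0**, the same condition yields a commuting parent Hamiltonian [4]. Yang [5] has since made the theorems of [1] quantitative: in a chiral state with an area law, the violation of **A1** cannot decay faster than exponentially.

Exponential decay remains allowed, so these results do not exclude the most widely used wavefunctions, PEPS of finite bond dimension. For free fermions, a chiral PEPS cannot be a gapped ground state of a short-range Hamiltonian [6, 7], and frustration-free models have no Hall conductance [8]. For interacting systems, simulations show similar long-range tails [9, 10], but to our knowledge no corresponding theorem has been proved. Ref. [1] leaves the connection with PEPS for future work.

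We therefore ask: *how far from a strict area law must a chiral state be?* We give two answers. *No invertible on-site deformation of a strict area law state has a Hall conductance. And the Markov length of a chiral state is at least $|c_-|/(12\alpha)$.*

The first answer does not follow from the stability of gapped phases, since non-unitary deformations can cross phase transitions. It rests on a formula for $\sigma_{xy}$ that does not use Hermiticity. The second follows the route of [1, 5]; what we add is the constant, which is the value predicted by a purely chiral entanglement spectrum.

## 2. Preliminaries

(1) *Setup.* We consider an infinite planar lattice of spins of bounded dimension. A state $\omega$ has reduced density matrices $\rho_R$, entropies $S_R$ and modular Hamiltonians $K_R=-\ln\rho_R$. Its GNS vector is $\Omega$. We write $I(A:C|B)=S_{AB}+S_{BC}-S_B-S_{ABC}$.

(2) *Hall conductance.* Each site has a uniformly bounded charge $q_x$ with integer spectrum, and $Q_R=\sum_{x\in R}q_x$. We call $\omega$ a *symmetric gapped ground state* if two conditions hold.

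- $[\rho_R,Q_R]=0$ for all finite $R$.
- There is a bounded finite-range interaction $\sum_Z h_Z$, with $[h_Z,Q_Z]=0$, whose GNS Hamiltonian $H\geq 0$ has kernel $\mathbb C\Omega$ and a spectral gap.

Topological order is allowed. Let $X$ and $Y$ be the right and upper half-planes, and let $j_Z^X=i[h_Z,Q_{X\cap Z}]$. Up to an orientation convention, the Kubo formula is [11, 12]

$$\sigma_{xy}=-2\,\mathrm{Im}\sum_{Z,Z'}\big\langle H^{-1}j^X_Z\Omega,\;H^{-1}j^Y_{Z'}\Omega\big\rangle , \tag{2.1}$$

with $H^{-1}\Omega=0$. We use this physical conductance in place of the modular estimator studied in [1].

(3) *Filtered area law states.* Let a disk $C$ be surrounded by an annulus $BD$, cut into two arcs. The axioms of [13] are

$$\mathbf{A0}:\ S_{BCD}+S_C-S_{BD}=0,\qquad \mathbf{A1}:\ S_{BC}+S_{CD}-S_B-S_D=0 .$$

Both follow from a strict area law. We need one consequence, which is Theorem 1 of [4] together with the construction given there.

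**Fact 2.1.** *Let $\phi$ satisfy* **A0** *and* **A1**. *There are sets $W_1,W_2,\dots$ of bounded diameter that cover the lattice, with boundedly many through each site, such that the projectors $\Pi_i$ onto $\operatorname{supp}\rho^\phi_{W_i}$ commute. Moreover, with $\Pi_{\le n}=\Pi_1\cdots\Pi_n$, every local operator $O$ satisfies $\Pi_{\le n}O\,\Pi_{\le n}=\phi(O)\Pi_{\le n}$ for all large $n$.*

A *filter* is a family of injective linear maps $g_x$ from the site spaces of $\phi$ to those of $\omega$, with left inverses $f_x$ and $\sup_x\|g_x\|\|f_x\|<\infty$. Put $g_R=\bigotimes_{x\in R}g_x$, and likewise for $f_R$.

**Definition 2.2.** *$\omega$ is a filtered area law state if there are a filter and a state $\phi$ obeying* **A0** *and* **A1** *such that $\operatorname{supp}\rho^\omega_R\subseteq g_R\operatorname{supp}\rho_R^\phi$ for all finite $R$.*

Every thermodynamic limit of the normalized states $(\bigotimes_x g_x)|\phi\rangle$, with any boundary conditions, has this property. We assume neither translation invariance nor any symmetry of $\phi$ or $g_x$.

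An *injective PEPS* is the case where $\phi$ is a product of maximally entangled pairs on the bonds and $g_x$ is the tensor at $x$, possibly after blocking. The uniform bound on the filter is automatic for periodic tensors. In this case Fact 2.1 is immediate, with $W_i$ the two ends of a bond. Filtered string-net and quantum double states give topologically ordered examples.

(4) *General PEPS.* A PEPS has *symmetric tensors* if each oriented bond $e$ carries a charge matrix $\mathcal E_e$, odd under reversal of $e$, that obeys a Gauss law. That is, acting with $q_x$ on the tensor at $x$ equals inserting $\sum_{e\text{ out of }x}\mathcal E_e$, up to an additive constant.

Let $\omega$ be a limit of normalized finite networks. We say that its *virtual charge is short-ranged* if the following hold.

- Inserting one $\mathcal E_e$ multiplies the norm of the state by at most a fixed constant.
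- The connected correlators below, with insertions in the ket layer, converge along the same limit. For some constants $C,m$ and some $p>2$, and all local $O$, they obey

$$|\langle O;\mathcal E_e\rangle|\le \frac{C\|O\|(1+\operatorname{diam}O)^m}{(1+\operatorname{dist}(O,e))^{p}},\qquad |\langle \mathcal E_e;\mathcal E_{e'}\rangle|\le\frac{C}{(1+\operatorname{dist}(e,e'))^{p}} . \tag{2.2}$$

This decay is weaker than a finite correlation length for the double-layer network.

(5) *Chiral central charge and Markov length.* On the square lattice, fix $0<\kappa<1$ and $N\ge1$, and take the following rectangles.

```
+---------------------------------+
|                A                |  height Nℓ
+---------+----+-------+----------+
|   B1    | C' |   M   |    D     |  height ℓ
+---------+----+-------+----------+
|                B2               |  height Nℓ
+---------------------------------+
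    Nℓ      κℓ     ℓ        Nℓ
```

Put $B=B_1B_2$ and $C=C'M$, and let $E$ purify $ABCD$. We define $c_-$ by the modular commutator [14]:

$$J(A,B,C)=i\langle[K_{AB},K_{BC}]\rangle\longrightarrow \pi c_-/3\qquad(\ell\to\infty).$$

An *area law with coefficient $\alpha$* means $S_R=\alpha|\partial R|+o(\ell)$ for $R=B,AB,BC,ABC$. Condition **A1** would make all four of the following vanish:

$$\delta_1=I(C:E|D),\quad \delta_2=I(C':D|M),\quad \delta_3=I(A:B_2|B_1),\quad \delta_4=I(B_1:MD|B_2C').$$

The regions being correlated lie at distances $r_k=N\ell,\ \ell,\ \ell,\ \kappa\ell$ respectively. We say the *Markov length is at most $\xi$* if $\delta_k\le e^{-r_k/\xi+o(\ell)}$. These asymptotic conditions are required for each fixed $\kappa$ and $N$.

## 3. Statement of the no-go theorems

**Theorem 3.1.** *A symmetric gapped ground state that is a filtered area law state has $\sigma_{xy}=0$. In particular, this holds for every injective PEPS.*

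For the trivial filter, this follows by combining [4] with [2, 3], as anticipated in [1]. The next theorem drops injectivity.

**Theorem 3.2.** *Let a symmetric gapped ground state with $\sigma_{xy}\ne0$ be a PEPS with symmetric tensors. Then its virtual charge is not short-ranged.*

**Theorem 3.3.** *Suppose a state has chiral central charge $c_-$, an area law with coefficient $\alpha$, and Markov length at most $\xi<\infty$. Then*

$$|c_-|\le 12\,\alpha\,\xi . \tag{3.1}$$

*Moreover, if $c_-\neq0$ and $N>12(1+\kappa)\alpha\xi/|c_-|$, then the three consecutive rectangles $C',M,D$ satisfy*

$$\liminf_{\ell\to\infty}\frac1\ell\ln I(C':D|M)\ \ge\ -\frac{12(1+\kappa)\alpha}{|c_-|}. \tag{3.2}$$

## 4. Charge decompositions

The Hall conductance is usually computed by dressing $Q_X$ with a Hermitian operator located along $\partial X$ [11, 12]. We show here that a non-Hermitian dressing gives the same answer.

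*Definition.* A bounded family of operators, each attached to a site, is *almost local* if each member can be approximated within distance $r$ of its site up to an error $O(r^{-\infty})$, uniformly. By exponential clustering in gapped ground states [15], connected correlations of such operators decay faster than any power. Put $v_x=(q_x-\omega(q_x))\Omega$.

**Definition 4.1.** *A charge decomposition consists of sets $W_i$ of bounded diameter, with boundedly many through each site, and almost local operators $a_{i,x}$ attached to $x\in W_i$. We require $\omega(a_{i,x})=0$ and*

$$\sum_{i:\,x\in W_i}a_{i,x}\Omega=v_x,\qquad \sum_{x\in W_i}a_{i,x}\Omega=0 . \tag{4.1}$$

Let $a_i^X=\sum_{x\in W_i\cap X}a_{i,x}$ if $\partial X$ cuts $W_i$, and $a_i^X=0$ otherwise. For any almost local $O$,

$$\sum_{x\in X}\langle O\Omega,v_x\rangle=\sum_i\langle O\Omega,a_i^X\Omega\rangle . \tag{4.2}$$

To see this, insert the first relation in (4.1), reorder the absolutely convergent sum, and remove the uncut sets with the second relation.

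**Lemma 4.2.** *For charge decompositions $a$ and $a'$, the number*

$$z(X,Y)=\sum_{i,j}\langle a_i^X\Omega,\,a'^{\,Y}_j\Omega\rangle$$

*does not depend on $a$ or $a'$. It satisfies $\overline{z(X,Y)}=z(Y,X)$ and $\sigma_{xy}=-2\,\mathrm{Im}\,z(X,Y)$.*

*Proof.* The sum runs over two perpendicular strips, so it converges absolutely. Summing over $j$ first and using (4.2) eliminates $a'$. Summing over $i$ first eliminates $a$. The conjugation rule follows by taking $a=a'$.

The Hamiltonian supplies one decomposition. Choose a rapidly decaying $w\in L^1(\mathbb R)$ whose Fourier transform $\int w(t)e^{it\epsilon}dt$ equals $1/\epsilon$ above the gap and vanishes at $\epsilon=0$. For $x\in Z$ set

$$a^H_{Z,x}=\int w(t)\,e^{itH}[h_Z,q_x]e^{-itH}dt .$$

These operators are almost local by the Lieb–Robinson bound [16], and $a^H_{Z,x}\Omega=H^{-1}[h_Z,q_x]\Omega$. The relations (4.1) follow from $\sum_Z[h_Z,q_x]\Omega=Hv_x$ and $[h_Z,Q_Z]=0$. With $a=a'=a^H$, the sum $z(X,Y)$ is the sum in (2.1). ∎

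*Commutator formula.* Call a local operator *neutral* if it commutes with the total charge on its support.

**Lemma 4.3.** *Let $a$ be a charge decomposition by neutral operators of bounded range. With $L_X=\sum_i a_i^X$ and $L_Y=\sum_j a_j^Y$, define term by term*

$$\Gamma=[Q_X-L_X,\;Q_Y-L_Y].$$

*Then $\Gamma$ is a local operator, and $\sigma_{xy}=-i\,\omega(\Gamma)$.*

*Proof.* A neutral operator commutes with $Q_X$ unless $\partial X$ cuts its support. Hence only the finitely many terms near the origin contribute to $\Gamma$.

By (4.2), $z(X,Y)=\sum_j\sum_{x\in X}\langle v_x,a_j^Y\Omega\rangle$. Commuting $q_x$ to the right gives

$$\langle v_x,a_j^Y\Omega\rangle=\omega([q_x,a_j^Y])+\langle (a_j^Y)^\dagger\Omega,v_x\rangle .$$

Now apply (4.2) again, with $O=(a^Y_j)^\dagger$:

$$z(X,Y)=\omega([Q_X,L_Y])+\sum_{i,j}\omega(a_j^Ya_i^X).$$

Subtracting the same equation with $X$ and $Y$ exchanged yields

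$$2i\,\mathrm{Im}\,z(X,Y)=\omega\big([Q_X,L_Y]-[Q_Y,L_X]-[L_X,L_Y]\big)=-\omega(\Gamma).$$

Lemma 4.2 finishes the proof. ∎

## 5. Proofs of the no-go theorems

The idea for Theorem 3.1 is to realize $\Gamma$ as a commutator of two finite matrices. The same operator also acts as a scalar, so taking a trace shows that it vanishes. The input is the following lemma, proved in App. A.

**Lemma 5.1.** *Let $\omega$ be a filtered area law state. Put $P_i=g_{W_i}\Pi_if_{W_i}$ and $P_{\le n}=P_1\cdots P_n$. Then:*

*(a) The $P_i$ are uniformly bounded commuting idempotents.*

*(b) The range of $P_i$ is $\operatorname{supp}\rho^\omega_{W_i}$. In particular, $P_i\Omega=\Omega$.*

*(c) For each local $O$ there is a number $c$ with $P_{\le n}OP_{\le n}=cP_{\le n}$ for all large $n$.*

The $P_i$ need not be Hermitian and need not commute with the charge. By (b), however, their ranges are charge invariant when $\omega$ is symmetric.

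**Proof of Theorem 3.1.** Let $\Lambda_n=W_1\cup\dots\cup W_n$, and let $\mathcal V_n$ be the range of $P_{\le n}$ in the Hilbert space of $\Lambda_n$. This is the intersection of the ranges of $P_1,\dots,P_n$. It is therefore finite-dimensional and invariant under $Q_{\Lambda_n}$. It is nonzero because it contains $\operatorname{supp}\rho^\omega_{\Lambda_n}$.

*Step 1: a strictly local charge decomposition.* For $x\in W_i$, define

$$k^0_{i,x}=(1-P_i)\Big(\prod_{j<i,\ W_j\cap W_i\ne\emptyset}P_j\Big)q_x .$$

These operators have bounded norm and range. For $i\le n$ they are supported in $\Lambda_n$.

Take $v\in\mathcal V_n$ and $x\in\Lambda_n$, and apply the identity $1-P_{\le n}=\sum_{i\le n}(1-P_i)P_{\le i-1}$ to $q_xv$. If $x\notin W_i$, the factor $1-P_i$ commutes through and annihilates $v$. If $x\in W_i$, each $P_j$ with $W_j\cap W_i=\emptyset$ commutes through and fixes $v$. Thus

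$$\Big(q_x-\sum_{i\le n:\,x\in W_i}k^0_{i,x}\Big)v=P_{\le n}q_xv\in\mathcal V_n . \tag{5.1}$$

Since $Q_{W_i}$ preserves the range of $P_i$, we also have

$$\sum_{x\in W_i}k^0_{i,x}v=0\qquad(i\le n). \tag{5.2}$$

Let $k_{i,x}$ be the average of $k^0_{i,x}$ under conjugation by the global $U(1)$. It is neutral and has no larger support. Both $\mathcal V_n$ and $q_x$ are $U(1)$ invariant, so averaging gives two statements:

(i) The operator $q_x-\sum_{i\le n:\,x\in W_i}k_{i,x}$ preserves $\mathcal V_n$.

(ii) For $i\le n$, the operator $\sum_{x\in W_i}k_{i,x}$ annihilates $\mathcal V_n$.

For fixed $x$ and large $n$, the operator in (i) is a local operator $\bar q_x$ independent of $n$. By (i) and Lemma 5.1(c),

$$\bar q_xP_{\le n}=P_{\le n}\bar q_xP_{\le n}=cP_{\le n}.$$

Hence $\bar q_x\Omega=c\Omega$. Together with (ii), this shows that $a_{i,x}=k_{i,x}-\omega(k_{i,x})$ satisfies (4.1). Lemma 4.3 therefore applies to $a$.

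*Step 2: the trace.* On the Hilbert space of $\Lambda_n$, define

$$G_X=Q_{X\cap\Lambda_n}-\sum_{i\le n}a_i^X,$$

and define $G_Y$ in the same way. Sum the operators in (i) over $x\in X\cap\Lambda_n$. By (ii), the sets $W_i\subset X$ contribute nothing on $\mathcal V_n$. What remains is $G_X$ up to a scalar. So $G_X$ preserves $\mathcal V_n$, and so does $G_Y$.

For large $n$, the sums defining $G_X$ and $G_Y$ contain every term that contributes to $\Gamma$. Hence $[G_X,G_Y]=\Gamma$. It follows that $\Gamma$ preserves $\mathcal V_n$ and has trace zero there.

By Lemma 5.1(c), $\Gamma$ also acts on $\mathcal V_n$ as a scalar $c'$ when $n$ is large. Then $c'\dim\mathcal V_n=0$, so $c'=0$. Thus $\Gamma\Omega=\Gamma P_{\le n}\Omega=0$, and $\sigma_{xy}=0$ by Lemma 4.3. ∎

**Proof of Theorem 3.2.** Suppose the virtual charge is short-ranged. The norm bound and Cauchy–Schwarz give $|\langle O^\dagger;\mathcal E_e\rangle|\le C'\|O\Omega\|$. So there are uniformly bounded GNS vectors $u_e$ with $\langle O\Omega,u_e\rangle=\langle O^\dagger;\mathcal E_e\rangle$.

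The Gauss law, used without and with one further insertion, gives

$$v_x=\sum_{e\text{ out of }x}u_e,\qquad \langle v_x,u_{e'}\rangle=\sum_{e\text{ out of }x}\langle\mathcal E_e;\mathcal E_{e'}\rangle . \tag{5.3}$$

Expand $a^H_{Z,x}$ as a sum of local operators of growing radius and rapidly decaying norm. Then (2.2) gives

$$|\langle a^H_{Z,x}\Omega,u_e\rangle|\le C''(1+\operatorname{dist}(x,e))^{-p}.$$

Because $p>2$, this bound is summable over the plane and over two perpendicular lines. That justifies each reordering below. Let $\partial X$ now denote the set of bonds leaving $X$. Contributions of interior bonds cancel in pairs, so

$$\begin{aligned}
z(X,Y)&=\sum_Z\sum_{y\in Y}\langle (a^{H})^X_Z\Omega,v_y\rangle=\sum_Z\sum_{e'\in\partial Y}\langle (a^{H})^X_Z\Omega,u_{e'}\rangle\\
&=\sum_{e'\in\partial Y}\sum_{x\in X}\langle v_x,u_{e'}\rangle=\sum_{e'\in\partial Y}\sum_{e\in\partial X}\langle\mathcal E_e;\mathcal E_{e'}\rangle .
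\end{aligned}$$

The four equalities use (4.2), (5.3), (4.1) and (5.3), in that order. Insertions in the ket layer commute, so the last expression is symmetric in $X$ and $Y$. Hence $z(X,Y)=z(Y,X)=\overline{z(X,Y)}$. This gives $\sigma_{xy}=0$, a contradiction. ∎

Theorem 3.3 follows from a finite-size inequality, proved in App. B. Let $d$ be the dimension of the Hilbert space of $ABCD$, and put $\lambda=1+\ln d$. Define

$$\eta(\delta)=\sqrt\delta\,\Big(4+\sqrt{2\ln(d/\delta)}\Big),\qquad \zeta(\varepsilon)=4\lambda\,\varepsilon\,\big(4+\ln(d/\varepsilon^2)\big),$$

with $\eta(0)=\zeta(0)=0$.

**Lemma 5.2.** *Let $\rho_{ABCD}$ be any state. Let $T>0$ be such that $\varepsilon_T:=\pi^{-1}\sinh(\pi T)\,[\eta(\delta_1)+\eta(\delta_2)]<1$. Then*

$$|J(A,B,C)|\le\frac{I(A:C|B)}{T}+\zeta(\varepsilon_T)+8\lambda\,[\eta(\delta_3)+\eta(\delta_4)]. \tag{5.4}$$

If all $\delta_k$ vanish, the limit $T\to\infty$ recovers the thermal no-go theorem of [1].

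**Proof of Theorem 3.3.** We may assume $c_-\ne0$. In $I(A:C|B)$ all boundary lengths cancel except the one shared by $A$ and $C$. Hence

$$I(A:C|B)=2\alpha(1+\kappa)\ell+o(\ell).$$

Since $\lambda=O(\ell^2)$, the last term of (5.4) tends to zero.

Suppose that $\delta_1,\delta_2\le e^{-\mu\ell}$ for some $\mu>0$, along a sequence $\ell\to\infty$. Choose $T=\mu'\ell/2\pi$ with $0<\mu'<\mu$. Then $\varepsilon_T\le\mathrm{poly}(\ell)\,e^{-(\mu-\mu')\ell/2}$, so $\zeta(\varepsilon_T)\to0$. In the limit, (5.4) becomes $\pi|c_-|/3\le4\pi\alpha(1+\kappa)/\mu'$. Letting $\mu'\to\mu$ gives

$$\mu\le 12(1+\kappa)\alpha/|c_-| . \tag{5.5}$$

The supposition holds for every $\mu<1/\xi$. Letting $\mu\to1/\xi$ and then $\kappa\to0$ proves (3.1).

For (3.2), take any $\mu$ with $12(1+\kappa)\alpha/|c_-|<\mu<N/\xi$. Then $\delta_1\le e^{-\mu\ell}$ for large $\ell$, while (5.5) fails. So $\delta_2>e^{-\mu\ell}$ for all large $\ell$. ∎

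## 6. Discussion

Theorems 3.1 and 3.2 are interacting counterparts of the free-fermion obstruction [6, 7]. They apply to any spin model with a conserved $U(1)$ charge, including chiral spin liquids with a spin Hall conductance. They concern exact representations, and say nothing against using PEPS as approximations. A related mechanism is familiar for discrete symmetries, where an on-site action on the virtual boundary rules out an edge anomaly [17].

The constant in Theorem 3.3 has a simple interpretation. Suppose an entanglement cut behaves as a purely chiral conformal field theory of central charge $c$ at inverse temperature $\beta$, as in the Li–Haldane picture [18]. An interval of length $\ell$ then has entropy $\frac c6\ln\sinh(\pi\ell/\beta)$ up to a constant, so $\alpha=\pi c/6\beta$. Two long intervals separated by a buffer of length $\ell$ have conditional mutual information $-\frac c6\ln(1-e^{-2\pi\ell/\beta})$, so $\xi=\beta/2\pi$. Hence $12\alpha\xi=c$. This suggests that (3.1) is optimal, but it is a heuristic: we have not constructed lattice states that approach equality.

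Two further questions remain open. We have not shown that $c_-=0$ for filtered area law states, because modular flow, unlike charge rotation, does not act on single sites. We also do not know whether a non-injective PEPS can hide long-range virtual correlations behind an exactly gapped quantum Hall state.

## Appendix A. Proof of Lemma 5.1

(a) The norm bound follows from the uniform bound on the filter. Since $f_xg_x=1$, we have $P_i^2=P_i$ and

$$P_iP_j=g_{W_i\cup W_j}\,\Pi_i\Pi_j\,f_{W_i\cup W_j},$$

which is symmetric in $i$ and $j$. In the same way, $P_{\le n}=g_{\Lambda_n}\Pi_{\le n}f_{\Lambda_n}$.

(c) Let $O$ be supported on $R\subseteq\Lambda_n$. Then

$$P_{\le n}OP_{\le n}=g_{\Lambda_n}\Pi_{\le n}(f_ROg_R)\Pi_{\le n}f_{\Lambda_n}.$$

Now apply Fact 2.1 to the local operator $f_ROg_R$.

(b) The range of $P_i$ is $g_{W_i}\operatorname{supp}\rho^\phi_{W_i}$. Choose $n\ge i$ so that Fact 2.1 applies to all operators on $W_i$, and put $\tau=f_{\Lambda_n}\rho^\omega_{\Lambda_n}f_{\Lambda_n}^\dagger$.

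By Definition 2.2, $\rho^\omega_{\Lambda_n}=g_{\Lambda_n}\tau g_{\Lambda_n}^\dagger$, and $\tau$ is a nonzero positive operator supported in the range of $\Pi_{\le n}$. By Fact 2.1, its marginal on $W_i$ is a positive multiple of $\rho^\phi_{W_i}$.

Applying the filter outside $W_i$ inserts the positive definite operator $\bigotimes_x g_x^\dagger g_x$ into the partial trace. This does not change the support of the marginal. Applying $g_{W_i}$ then gives $\operatorname{supp}\rho^\omega_{W_i}=g_{W_i}\operatorname{supp}\rho^\phi_{W_i}$. ∎

## Appendix B. Proof of Lemma 5.2

All spaces here are finite-dimensional. We take $\rho^{it}$ to be the identity on $\ker\rho$. The first estimate uses the resolvent method of Petz and of Carlen and Vershynina [19]. Estimates of both kinds below were developed for the modular commutator in [5]. We give proofs because the exponent $\pi$ determines the constant in (3.1).

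**Lemma B.1.** *Let $\Psi$ purify $\rho_{123}$. Suppose $\dim\mathcal H_3\le d$ and $I(1:3|2)\le\delta\le d$. Then*

$$\big\|(\rho_{123}^{it}-\rho_{12}^{it}\rho_2^{-it}\rho_{23}^{it})\Psi\big\|\le\frac{\sinh\pi|t|}{\pi}\,\eta(\delta), \tag{B.1}$$

$$\big\|(K_{12}+K_{23}-K_2-K_{123})\Psi\big\|\le\eta(\delta). \tag{B.2}$$

*Proof.* First let $\rho=\rho_{123}$ be invertible, and take $\delta>0$; the case $\delta=0$ follows as a limit. On Hilbert–Schmidt operators, define

$$\Delta F=\rho_{12}F\rho^{-1},\qquad \Delta_0F=\rho_2F\rho_{23}^{-1},\qquad VF=F\rho_{23}^{-1/2}\rho^{1/2}.$$

Here $\Delta_0$ and $V$ act on operators on $\mathcal H_{23}$. Put $\chi=\rho^{1/2}$ and $\chi_0=\rho_{23}^{1/2}$. Then $V$ is an isometry, $V\chi_0=\chi$, and $V^\dagger\Delta V=\Delta_0$.

For $s>0$, let $y_s=(\Delta+s)^{-1}\chi-V(\Delta_0+s)^{-1}\chi_0$. Expanding gives

$$s\|y_s\|^2\le\langle y_s,(\Delta+s)y_s\rangle=\langle\chi,(\Delta+s)^{-1}\chi\rangle-\langle\chi_0,(\Delta_0+s)^{-1}\chi_0\rangle .$$

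The integral of the right side over $s$ is $I(1:3|2)$. Hence $\int_0^\infty s\|y_s\|^2ds\le\delta$.

Next, $\|\Delta^{1/2}\chi\|^2=\dim\mathcal H_3\le d$. The inequality $\rho\le d\,\rho_{12}\otimes1$ gives $\|\Delta^{-1/2}\chi\|^2\le d$. The same two bounds hold for $\Delta_0$ and $\chi_0$. For $x>0$ we have

$$\frac1{x+s}\le\frac1{2\sqrt{xs}},\qquad 0\le\frac1s-\frac1{x+s}\le\frac{\sqrt x}{2s^{3/2}} .$$

Therefore $\|y_s\|\le\sqrt d\,\min(s^{-1/2},s^{-3/2})$.

Split $\int_0^\infty\|y_s\|ds$ at $s=\delta/d$ and $s=d/\delta$. Each outer part is at most $2\sqrt\delta$. By Cauchy–Schwarz, the middle part is at most $\sqrt{2\delta\ln(d/\delta)}$. So $\int_0^\infty\|y_s\|ds\le\eta(\delta)$.

The identity

$$x^{it}-1=-\frac{i\sinh\pi t}{\pi}\int_0^\infty s^{it}\Big(\frac1{x+s}-\frac1{1+s}\Big)ds$$

now bounds $\|\Delta^{it}\chi-V\Delta_0^{it}\chi_0\|$. Explicitly,

$$\big\|(\rho_{12}^{it}\rho_{123}^{-it}-\rho_2^{it}\rho_{23}^{-it})\rho^{1/2}\big\|_2\le\frac{\sinh\pi|t|}{\pi}\,\eta(\delta).$$

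Each factor on the left acts within its own support. So the inequality extends to singular $\rho$ by mixing with the identity and taking a limit.

Multiplying by $\rho_{12}^{-it}$ and replacing $t$ by $-t$ gives (B.1). Differentiating at $t=0$ gives (B.2). ∎

**Lemma B.2.** *Let $\Psi,\Phi$ be unit vectors with $\|\Psi-\Phi\|\le\varepsilon\le1$. For a region $R$ of dimension at most $d$,*

$$\|K_R^\Psi\Psi\|\le\lambda,\qquad\|K_R^\Psi\Psi-K_R^\Phi\Phi\|\le\varepsilon\,(4+\ln(d/\varepsilon^2)).$$

*Consequently $|J_\Psi-J_\Phi|\le\zeta(\varepsilon)$.*

*Proof.* View $\Psi$ as a matrix between $R$ and its complement. Then $K_R^\Psi\Psi$ is obtained by applying $h(s)=-2s\ln s$ to the singular values.

For $0<s_0\le1$, let $h_0(s)=-2s\ln\max(s,s_0)$. Since $|h-h_0|\le s_0$, replacing $h$ by $h_0$ changes the vector by at most $s_0\sqrt d$ in norm. Taking $s_0=d^{-1/2}$ gives the first bound.

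The odd extension of $h_0$ to $[-1,1]$ has Lipschitz constant at most $2+2\ln(1/s_0)$. The same constant holds for matrices in Hilbert–Schmidt norm. Indeed, one can pass to Hermitian dilations $F,F'$, with eigenpairs $(s_i,e_i)$ and $(s'_j,e'_j)$, and use

$$\|h_0(F)-h_0(F')\|_2^2=\sum_{i,j}|h_0(s_i)-h_0(s'_j)|^2\,|\langle e_i,e'_j\rangle|^2 .$$

Taking $s_0=\varepsilon/\sqrt d$ gives the second bound. The last claim follows from $J=-2\,\mathrm{Im}\langle K_{AB}\Psi,K_{BC}\Psi\rangle$. ∎

**Proof of Lemma 5.2.** Both sides of (5.4) are continuous in $\rho_{ABCD}$, so we may assume that it is invertible. Let $\Psi$ be a purification on $ABCDE$. Following [1], put

$$\Psi_t=\rho_{AB}^{it}\Psi,\qquad \Psi'_t=\rho_{MD}^{it}\Psi .$$

We write $J$ for $J(A,B,C)$ and take $|t|\le T$. Each $\delta_k$ is at most $2\ln d\le d$, as Lemma B.1 requires.

*Step 1: comparing the two flows.* By purity, $\Psi_t=\rho_{CDE}^{it}\Psi$. Apply (B.1) with $(1,2,3)=(E,D,C)$, and then with $(1,2,3)=(C',M,D)$. This gives

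$$\big\|\Psi_t-(\rho_{DE}^{it}\rho_D^{-it})(\rho_C^{it}\rho_M^{-it})\Psi'_t\big\|\le\varepsilon_T .$$

The two bracketed unitaries act on $DE$ and on $C$, so they do not change $J$. By Lemma B.2, $|J_{\Psi_t}-J_{\Psi'_t}|\le\zeta(\varepsilon_T)$.

*Step 2: removing $M$.* The flow $\Psi'_t$ is a unitary on $MD$, so it preserves $\delta_3$ and $\delta_4$. By strong subadditivity, $I(B_1:M|B_2C')\le\delta_4$ in $\Psi'_t$.

Use the modular Hamiltonians of $\Psi'_t$. Commutators of modular Hamiltonians of nested regions have zero expectation value. Hence

$$J(A,B,C)-J(A,B,C')=-2\,\mathrm{Im}\big\langle(K_{AB}-K_B)\Psi'_t,\ (K_{BC}-K_{BC'})\Psi'_t\big\rangle .$$

By (B.2), we can make two replacements:

- the first vector by $(K_{AB_1}-K_{B_1})\Psi'_t$, with error at most $\eta(\delta_3)$;
- the second vector by $(K_{B_2C}-K_{B_2C'})\Psi'_t$, with error at most $\eta(\delta_4)$.

The new operators have disjoint supports, so the new inner product is real. All four vectors have norm at most $2\lambda$. Therefore

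$$|J(A,B,C)-J(A,B,C')|\le4\lambda[\eta(\delta_3)+\eta(\delta_4)].$$

The reduced state of $\Psi'_t$ on $ABC'$ does not depend on $t$. Using the last bound at times $t$ and $0$ gives

$$|J_{\Psi'_t}-J_\Psi|\le8\lambda[\eta(\delta_3)+\eta(\delta_4)].$$

*Step 3: strong subadditivity.* Along $\Psi_t$, the entropies $S_{AB}$, $S_B$ and $S_{ABC}$ are constant, while $\frac{d}{dt}S_{BC}=J_{\Psi_t}$. Thus

$$0\le I(A:C|B)_{\Psi_t}=I(A:C|B)_\Psi+\int_0^tJ_{\Psi_s}\,ds .$$

Take $t=\pm T$, with sign opposite to that of $J_\Psi$. Inserting the bounds of Steps 1 and 2 and dividing by $T$ gives (5.4). ∎
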